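\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{ithm}[subsection]{Theorem}
\theoremstyle{remark}
\newtheorem{iremark}[subsection]{Remark}
\newtheorem{example}[subsubsection]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Qp}{\Q_p}
\newcommand{\Fpbar}{\overline{\F}_p}
\newcommand{\Zpbar}{\overline{\Z}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\rbar}{\overline{r}}
\newcommand{\Dcris}{D_{\mathrm{cris}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
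\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Unramified descent of Serre weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Serre weights of a mod $p$ local Galois representation, defined by means of crystalline lifts, do not in general descend along unramified extensions. There are counterexamples in every dimension $n\ge 4$, over every unramified extension of $\Qp$, for every prime $p\ge 2n-3$. For a class of weights and representations containing these examples we decide exactly when descent holds, and we determine which sets of degrees can occur when it fails.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a finite unramified extension of $\Qp$, let $k$ be its residue field, and for $m\ge 1$ let $K_m/K$ be the unramified extension of degree $m$. A \emph{Serre weight} is an irreducible $\Fpbar$-representation $\sigma$ of $\GL_n(k)$. Its highest weight determines a collection of Hodge--Tate weights, and one says that $\sigma$ is a \emph{crystalline weight} of a representation $\rhobar:G_K\to\GL_n(\Fpbar)$ if $\rhobar$ has a crystalline lift with those Hodge--Tate weights. This is the basic local condition in the weight part of Serre's conjecture \cite{GHS,BGK}.

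Each $\sigma$ has a base change to $K_m$, obtained by repeating its highest weight $m$ times. Since lifts can be restricted, the base change of a crystalline weight of $\rhobar$ is a crystalline weight of $\rhobar|_{G_{K_m}}$. This paper is about the converse. There are good reasons to hope for one. In characteristic zero, crystallinity and the Hodge--Tate weights are both detected on the inertia group. In the Fontaine--Laffaille range the converse is true, because the full faithfulness of the Fontaine--Laffaille functor \cite{FL} supplies a descent datum. Nevertheless, we prove the following.

\begin{ithm}\label{ithm:failure}
Let $n\ge 4$ and $p\ge 2n-3$. There are a representation $\rhobar:G_K\to\GL_n(\Fpbar)$ and a Serre weight $\sigma$ such that $\sigma$ is not a crystalline weight of $\rhobar$, while the base change of $\sigma$ is a crystalline weight of $\rhobar|_{G_{K_2}}$.
\end{ithm}

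The examples come from families of extensions, and a rough count explains why they should exist. Take $K=\Qp$, write $\omega$ for the mod $p$ cyclotomic character, and let $U$ be the sum of the two characters of $\Gal(K_2/K)$. Consider an extension $\rhobar$ of $U\otimes\omega^{-2}$ by $U$. An upper triangular lift with Hodge--Tate weights $0,2,p-1,p+1$ requires a line in each copy of $U$, such that the extension class carries one line into the other. Over $K$ the lines have to be eigenlines for Frobenius. There are four such pairs, and a general class is compatible with none of them. Over $K_2$ the pair of lines moves freely in $\mathbf{P}^1\times\mathbf{P}^1$, while the space of extensions of $\omega^{-2}$ by $1$ has dimension two. We thus have two equations of bidegree $(1,1)$, and these have a common solution.

To turn this into a proof one must exclude the lifts which are not upper triangular. We do this for a class of weights in which the descent problem can then be analysed completely, and some terminology is needed to state the outcome.

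By a \emph{weight} we mean a sequence of integers $\mu=(\mu_1<\dots<\mu_n)$. A \emph{lift of weight $\mu$} is a crystalline lift whose labelled Hodge--Tate weights are the $\mu_i$ at every embedding. We say that:
\begin{itemize}
\item $\mu$ is \emph{separated} if no difference $\mu_i-\mu_j$, with $1\le i,j\le n$, is congruent modulo $p-1$ to an integer $\kappa$ with $1\le\kappa\le\max\{1,(\mu_n-\mu_1)/p\}$;
\item $\mu$ is \emph{crossing} if there are $i<j<i'<j'$ with $\mu_i\equiv\mu_{i'}\not\equiv\mu_j\equiv\mu_{j'}$ modulo $p-1$;
\item $\rhobar$ is \emph{adapted} to $\mu$ if the semisimplification of its restriction to inertia is $\bigoplus_i\omega^{-\mu_i}$.
\end{itemize}
Entries of a separated weight are allowed to be congruent modulo $p-1$, so these weights need not be generic. Finally, we put
\[ \cD(\rhobar,\mu):=\{m\ge 1 : \rhobar|_{G_{K_m}}\text{ has a lift of weight }\mu\}. \]
Our main result collects Corollaries~\ref{cor:degrees} and~\ref{cor:dichotomy} and Theorem~\ref{thm:all degrees}.

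\begin{ithm}\label{ithm:main}
The sets $\cD(\rhobar,\mu)$ have the following properties.
\begin{enumerate}
\item If $\mu$ is separated and $\rhobar$ is adapted to $\mu$, then $\cD(\rhobar,\mu)$ consists of the multiples of the members of a finite, possibly empty, set.
\item If moreover $\mu$ is not crossing, then $\cD(\rhobar,\mu)$ is either empty or contains $1$. In other words, descent holds.
\item If $\mu$ is separated and crossing, then there is a $\rhobar$ adapted to $\mu$ for which $\cD(\rhobar,\mu)$ contains $2$ but not $1$.
\item Let $m_1,\dots,m_s\ge2$, put $n=2\sum_i m_i$, and suppose that $p\ge 2n-3$. There are a separated weight $\mu$ coming from a Serre weight, and a $\rhobar$ of dimension $n$ adapted to $\mu$, such that $m\in\cD(\rhobar,\mu)$ if and only if some $m_i$ divides $m$.
\end{enumerate}
\end{ithm}

\begin{iremark}
Geometrically, Theorem~\ref{ithm:failure} says that the special fibre of a crystalline substack of the Emerton--Gee stack for $K$ \cite[\S4.8]{EG} can have strictly fewer $\Fpbar$-points than the preimage of the corresponding substack for $K_2$. It also shows that the crystalline weights of $\rhobar$ cannot be found by asking which crystalline lifts its restriction to inertia has. This does not conflict with the expectation of \cite{GHS} that the set of weights is a function of that restriction. Nor does it conflict with \cite[Conj.~1.6]{BGK}, which concerns semisimple representations.
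\end{iremark}

No weight with $n\le 3$ is crossing, so in the setting of Theorem~\ref{ithm:main} dimension four is the first in which descent fails. We do not decide whether it can fail in dimension three outside that setting. We also do not treat ramified base fields, because we rely on a congruence for Breuil--Kisin modules which requires $K/\Qp$ to be unramified.

We end with some words on earlier work. Base change of Serre weights along unramified quadratic extensions is a tool in \cite{EGS} and \cite{KM}, where the representations are generic and two-dimensional. Unramified base change is used in a similar way for generic three-dimensional representations in \cite{LLHLM}. We know of no previous example in which descent fails, and no previous criterion for it in non-generic weights and arbitrary dimension. We have not seen descent formulated as a conjecture. The idea of reading weights from a triangular form of the restriction to inertia goes back, for $\GL_n$, to Ash and Sinnott \cite{AS}.

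Our one recent input is the theorem of Bhatt, Gee and Kisin \cite{BGK} on reductions of crystalline Breuil--Kisin modules. Their paper also contains the idea of applying that theorem to a semisimplified module. The construction of upper triangular lifts is standard \cite{GG,GHLS}, as is the passage from Frobenius slopes to ordinarity \cite{PR}.

\subsection{Notation and conventions}

\subsubsection*{Fields and representations}
We write $f=[K:\Qp]$, and $I$ for the inertia group, which is common to all of the $K_m$. All representations are continuous. Coefficients are taken in a finite extension $E/\Qp$ containing the images of all embeddings of $K$, with ring of integers $\cO$, uniformiser $\varpi$ and residue field $\F\subset\Fpbar$. We enlarge $E$ whenever it is convenient. The cyclotomic character $\varepsilon$ has Hodge--Tate weight $-1$, and its reduction $\omega$ has order $p-1$ on $I$. There are no separated weights if $p=2$, so we assume that $p$ is odd.

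\subsubsection*{Serre weights}
Suppose that $\mu_{i+1}-\mu_i\le p$ for all $i$. Let $L$ be the irreducible algebraic representation of $\GL_n$ in characteristic $p$ with highest weight $(\mu_n-(n-1),\dots,\mu_2-1,\mu_1)$. The tensor product of the pullbacks of $L$ along the embeddings $k\hookrightarrow\Fpbar$ is a Serre weight $\sigma_K(\mu)$, and we say that $\mu$ \emph{comes from} this Serre weight. In the normalisation of \cite{BGK}, $\sigma_K(\mu)$ is a crystalline weight of $\rhobar$ exactly when $\rhobar$ has a lift of weight $\mu$. Its base change to $K_m$ is $\sigma_{K_m}(\mu)$.

\subsubsection*{Flags}
A \emph{word} is a finite sequence $\chi_1\cdots\chi_n$ of powers of $\omega$, called its letters. A \emph{run} is a maximal string of equal consecutive letters. A complete flag $F_\bullet$ in a representation has \emph{type} $\chi_1\cdots\chi_n$ if it is $I$-stable and $I$ acts on $F_i/F_{i-1}$ by $\chi_i$. A \emph{$\mu$-flag} is a flag of type $\omega^{-\mu_1}\cdots\omega^{-\mu_n}$. Thus $\mu$ is crossing if and only if, for some two letters of this word, the subword formed by all of their occurrences has at least four runs.

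\section{Preliminaries}

Section~\ref{subsec:BK} sets out what we need from Kisin's theory. In Section~\ref{subsec:congruence} we state the congruence of Bhatt--Gee--Kisin over $\Qp$, and deduce from it a version for each embedding of $K$.

\subsection{Breuil--Kisin modules}\label{subsec:BK}
Let $\gS=W(k)[[u]]$, with the Frobenius $\varphi$ sending $u$ to $u^p$, and let $K_\infty$ be obtained by adjoining to $K$ a compatible system of $p$-power roots of $p$. A \emph{Breuil--Kisin module} is a finite free $\gS\otimes_{\Z_p}\cO$-module $\gM$ with a $\varphi$-semilinear endomorphism whose linearisation has cokernel killed by a power of $u-p$.

The embeddings of $K$ decompose $\gM$ as $\bigoplus_{j\in\Z/f\Z}\gM_j$, where $\gM_j$ is free over $\cO[[u]]$ and $\varphi(\gM_{j-1})\subset\gM_j$. Given bases, we write $A_j$ for the matrix of $\varphi:\gM_{j-1}\to\gM_j$. The \emph{exponents} of $\gM$ at $j$ are the $u$-adic valuations of the elementary divisors of $A_j$ modulo $\varpi$.

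Fontaine's covariant functor \cite{Fon} is an exact tensor equivalence from \'etale $\varphi$-modules over the $p$-adic completion of $\gS[1/u]$ to representations of $G_{K_\infty}$ on finite $\Z_p$-modules. We write $T(\gM)$ for the representation attached in this way to $\gM$. The following results are proved in \cite[\S\S1.2, 1.3, 2.1]{Kis}, in terms of the dual functor.

\begin{thm}[Kisin]\label{thm:Kisin}
Let $T$ be a $G_K$-stable $\cO$-lattice in a crystalline representation $V$ with non-negative Hodge--Tate weights.
\begin{enumerate}
\item There is a Breuil--Kisin module $\gM$ with $T(\gM)\cong T|_{G_{K_\infty}}$, and it is unique up to isomorphism.
\item There is an isomorphism of $\varphi$-modules $(\gM/u\gM)[1/p]\cong\Dcris(V)$.
\item For a suitable fixed indexing of the embeddings of $K$ by $\Z/f\Z$, the elementary divisors of $A_j$ over $E[[u-p]]$ are the $(u-p)^h$, where $h$ runs over the Hodge--Tate weights of $V$ at the $j$th embedding.
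\end{enumerate}
\end{thm}

Kisin works with $\Z_p$-coefficients. The action of $\cO$ comes from functoriality, and each $\gM_j$ is free over the regular local ring $\cO[[u]]$ because it has depth two.

\subsection{A congruence for the exponents}\label{subsec:congruence}

\begin{thm}[Bhatt--Gee--Kisin]\label{thm:BGK}
In the setting of Theorem~\ref{thm:Kisin}, suppose that $K=\Qp$. Then the exponents of $\gM$ and the Hodge--Tate weights of $V$ define the same multiset in $\Z/p\Z$.
\end{thm}

This is part of \cite[Prop.~1.3]{BGK}, which says that the two tuples are linked by reflections in the $p$-dilated affine Weyl group. (The introduction of that paper takes $\cO=\Z_p$ only to simplify the notation.)

\begin{cor}\label{cor:BGK}
In the setting of Theorem~\ref{thm:Kisin}, suppose that $V$ has Hodge--Tate weights $\mu$ at every embedding. Then for each $j$, the exponents of $\gM$ at $j$ and the $\mu_i$ define the same multiset in $\Z/p\Z$.
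\end{cor}

\begin{proof}
Let $s_{1,j},\dots,s_{n,j}$ be the exponents at $j$, and set
\[ P_j=\sum_l z^{s_{l,j}}-\sum_l z^{\mu_l}\in\Z[z]/(z^p-1). \]
Under Fontaine's functor, unramified induction corresponds to restriction of scalars. By uniqueness, the Breuil--Kisin module of $\Ind_{G_K}^{G_{\Qp}}T$ is therefore $\gM$ regarded as an $\cO[[u]]$-module. Theorem~\ref{thm:BGK} gives $\sum_{j'}P_{j'}=0$.

Now twist $T$ by a crystalline character of weight $1$ at the $j$th embedding and weight $0$ at the others. This tensors $\gM$ with a module of rank one, and adds $1$ to both the exponents and the Hodge--Tate weights at $j$. The same argument gives $zP_j+\sum_{j'\ne j}P_{j'}=0$. Hence $(z-1)P_j=0$, so all the coefficients of $P_j$ are equal. Their sum is zero, so $P_j=0$.
\end{proof}

\section{Crystalline lifts in separated weights}

In this section we translate the existence of a lift of separated weight into a statement about flags. The main step, taken in Section~\ref{subsec:rank one}, is to determine the rank one pieces of the reduced Breuil--Kisin module.

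\subsection{Reduction to rank one modules}\label{subsec:rank one}

\begin{lemma}\label{lem:characters}
If $\rhobar$ is adapted to $\mu$, then its Jordan--H\"older factors are unramified twists of the characters $\omega^{-\mu_i}$.
\end{lemma}

\begin{proof}
Wild inertia acts trivially on an irreducible factor, so $I$ acts on it by a sum of powers of $\omega$. Each isotypic part is $G_K$-stable, because $\omega$ is a character of $G_K$. A twist of the factor is thus irreducible and unramified, and so has dimension one.
\end{proof}

\begin{lemma}\label{lem:diagonal}
Let $T$ and $V$ be as in Theorem~\ref{thm:Kisin}, and suppose that $T/\varpi T$ has a $G_K$-stable complete flag. After enlarging $E$, there is a $G_K$-stable lattice in $V$ whose Breuil--Kisin module has bases in which every $A_j$ is diagonal modulo the maximal ideal of $\cO$. The resulting rank one modules correspond to the graded pieces of the flag.
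\end{lemma}

\begin{proof}
Let $\gM$ be the module attached to $T$. The flag gives a flag of \'etale $\varphi$-submodules of $(\gM/\varpi\gM)[1/u]$. Intersecting it with $\gM/\varpi\gM$ gives a $\varphi$-stable flag of direct summands. Let $T^{(l)}\subset T$ and $\gM^{(l)}\subset\gM$ be the preimages of the $l$th steps. Choose bases $e_{1,j},\dots,e_{n,j}$ of the $\gM_j$ whose reductions are compatible with the flag. For large $h$, both $A_j$ and $(u-p)^hA_j^{-1}$ are integral and upper triangular modulo $\varpi$.

Let $\cO'=\cO[\pi]$ with $\pi^n=\varpi$, and let $\gM'\subset\gM\otimes_\cO\cO'$ be spanned by the $\pi^{l-1}e_{l,j}$. This change of basis multiplies the $(l,l')$ entry of a matrix by $\pi^{l'-l}$. The two matrices above remain integral, keep their diagonal entries, and become diagonal modulo $\pi$. So $\gM'$ is a Breuil--Kisin module of the required shape.

Finally, $\gM'=\sum_l\pi^{l-1}\gM^{(l)}\otimes_\cO\cO'$. By exactness, $T(\gM')=\sum_l\pi^{l-1}T^{(l)}\otimes_\cO\cO'$, and this lattice is $G_K$-stable. Its Breuil--Kisin module is $\gM'$, by uniqueness.
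\end{proof}

\begin{prop}\label{prop:exponents}
Let $\mu$ be separated, with $\mu_1\ge0$, and let $T$ be a lift of weight $\mu$ of a representation adapted to $\mu$. Let $\gM$ be the module provided by Lemma~\ref{lem:diagonal}. After applying the same permutation to all of the bases, the $l$th diagonal entry of $A_j$ modulo $\varpi$ has valuation $\mu_l$, for all $l$ and $j$.
\end{prop}

\begin{proof}
Write $s_{l,j}$ for this valuation, and $s_j=(s_{l,j})_l\in\Z^n$. Put $M_i=\mu_1+\dots+\mu_i$. By Theorem~\ref{thm:Kisin}(3), the $i\times i$ minors of $A_j$ are divisible by $(u-p)^{M_i}$ in $E[[u-p]]$. They are then divisible by it in $\cO[[u]]$, since $\cO[[u]]/(u-p)^{M_i}$ is $\cO$-flat. Moreover $\det A_j$ is a unit times $(u-p)^{M_n}$.

It follows that any $i$ entries of $s_j$ have sum at least $M_i$, with equality for $i=n$. These are the inequalities defining the convex hull $\Pi$ of the permutations of $\mu$. Thus $s_j\in\Pi$, and in particular $\mu_1\le s_{l,j}\le\mu_n$.

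For the moment, number the summands so that the $l$th corresponds to an unramified twist of $\omega^{-\mu_l}$. The \'etale $\varphi$-module of such a character has bases in which each Frobenius is a constant times $u^{\mu_l}$. Comparing bases, we find integers $\kappa_{l,j}$ with
\[ s_{l,j}=\mu_l+p\kappa_{l,j-1}-\kappa_{l,j}. \]
Set $t_{l,j}=\mu_l+(p-1)\kappa_{l,j}$ and $t_j=(t_{l,j})_l$. (Up to normalisation, these are the invariants $\alpha_j$ attached to rank one modules in \cite[\S1]{DS} and \cite[\S4.1]{CEGS}.) Then
\begin{equation}\label{eq:convex}
p\,t_{j-1}=(p-1)s_j+t_j .
\end{equation}
Applying this where $t_{l,j-1}$ is largest or smallest as $j$ varies, we see that $\mu_1\le t_{l,j}\le\mu_n$ for all $l$ and $j$.

Fix $j$. By \eqref{eq:convex} we have $t_j\equiv s_j\pmod p$. Corollary~\ref{cor:BGK} therefore gives a permutation $w$ and integers $\kappa_l$ with $t_{l,j}=\mu_{w(l)}+p\kappa_l$. Here $|\kappa_l|\le(\mu_n-\mu_1)/p$, while reduction modulo $p-1$ gives $\kappa_l\equiv\mu_l-\mu_{w(l)}$. As $\mu$ is separated, $\kappa_l=0$.

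So every $t_j$ is a permutation of $\mu$, that is, an extreme point of $\Pi$. But \eqref{eq:convex} writes $t_{j-1}$ as a proper convex combination of the points $s_j$ and $t_j$ of $\Pi$. Hence $s_j=t_j=t_{j-1}$ for all $j$, and the proposition follows.
\end{proof}

\subsection{Lifts and flags}

\begin{thm}\label{thm:flags}
Let $\mu$ be separated, and let $\rhobar:G_K\to\GL_n(\Fpbar)$ be adapted to $\mu$. Then $\rhobar$ has a lift of weight $\mu$ if and only if it has a $G_K$-stable $\mu$-flag. Every such lift is a successive extension of unramified twists of $\varepsilon^{-\mu_1},\dots,\varepsilon^{-\mu_n}$, in this order.
\end{thm}

\begin{proof}
After a twist we may assume that $\mu_1\ge 0$. Let $T$ be a lift of weight $\mu$, put $V=T[1/p]$, and take $\gM$ and $M_i$ as in Proposition~\ref{prop:exponents} and its proof.

The matrices $(u-p)^{-M_i}\bigwedge^iA_j$ are integral. Modulo $(u,\varpi)$ they are diagonal with a single non-zero entry, whose position does not depend on $j$. Write $\Dcris(V)=\bigoplus_jD_j$. By Theorem~\ref{thm:Kisin}(2), the operator $p^{-fM_i}\bigwedge^i\varphi^f$ on $\bigwedge^iD_0$ has integral eigenvalues, one of which is a unit. As this holds for all $i$, the eigenvalues of $\varphi^f$ on $D_0$ have $p$-adic valuations $f\mu_1<\dots<f\mu_n$.

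Let $D^{(i)}\subset\Dcris(V)$ be the sum of the eigenspaces for the first $i$ eigenvalues. It is $\varphi$-stable and free of rank $i$ over $K\otimes_{\Qp}E$. At each embedding, the jumps of its induced filtration have sum at least $M_i$. Weak admissibility bounds the total of these $f$ sums above by $fM_i$. Equality thus holds throughout, and $D^{(i)}$ is weakly admissible with jumps $\mu_1,\dots,\mu_i$ at each embedding.

By \cite{CF}, the $D^{(i)}$ come from a flag of subrepresentations of $V$. Its $i$th graded piece is a crystalline character of weight $\mu_i$ at every embedding, hence an unramified twist of $\varepsilon^{-\mu_i}$. Intersecting the flag with $T$ and reducing gives a $G_K$-stable $\mu$-flag in $\rhobar$.

Conversely, suppose that $F_\bullet$ is such a flag, defined over $\F$. We lift it one step at a time, as in \cite{GG}. Suppose that $T_{i-1}$ is a lift of $F_{i-1}$ of weight $(\mu_1,\dots,\mu_{i-1})$. Lift $F_i/F_{i-1}$ to an unramified twist $\theta$ of $\varepsilon^{-\mu_i}$, and put $W=T_{i-1}\otimes\theta^{-1}$.

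Since $\mu$ is separated, $\omega$ is not a Jordan--H\"older factor of $W/\varpi W$. Tate duality gives $H^2(G_K,W/\varpi W)=0$, and so $H^2(G_K,W)=0$. The class of $F_i$ therefore lifts to $H^1(G_K,W)$. The Hodge--Tate weights of $W$ are negative, so the dimension formula \cite[Cor.~3.8.4]{BK} and the Euler characteristic formula show that $H^1_f(G_K,W[1/p])=H^1(G_K,W[1/p])$. Thus the lifted extension $T_i$ is crystalline.
\end{proof}

\begin{cor}\label{cor:degrees}
If $\mu$ is separated and $\rhobar$ is adapted to $\mu$, then $m\in\cD(\rhobar,\mu)$ if and only if $\rhobar$ has a $G_{K_m}$-stable $\mu$-flag. Consequently $\cD(\rhobar,\mu)$ consists of the multiples of the members of a finite set.
\end{cor}

\begin{proof}
The first claim is Theorem~\ref{thm:flags} for $K_m$. The finite cyclic group $\rhobar(G_K)/\rhobar(I)$ permutes the $\mu$-flags, and a $\mu$-flag is $G_{K_m}$-stable exactly when the size of its orbit divides $m$. Only finitely many sizes occur.
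\end{proof}

\section{The action of Frobenius on flags}

It remains to understand when Frobenius fixes a $\mu$-flag. We show in Section~\ref{subsec:noncrossing} that for a weight which is not crossing it does so as soon as a $\mu$-flag exists. Section~\ref{subsec:induced} constructs extensions for which it does not, and Section~\ref{subsec:crossing} adapts them to an arbitrary separated crossing weight. Throughout this section the coefficient field is $\Fpbar$.

\subsection{Weights which are not crossing}\label{subsec:noncrossing}

\begin{prop}\label{prop:noncrossing}
Suppose that $\mu$ is not crossing. If a representation $V$ of $G_K$ has a $\mu$-flag, then it has a $G_K$-stable $\mu$-flag.
\end{prop}

\begin{proof}
Let $A_I\subset A\subset\End(V)$ be the algebras spanned by the images of $I$ and of $G_K$. By Lemma~\ref{lem:characters}, $A$ is upper triangular in some basis. The quotient of $A_I$ by its radical is a product of copies of $\Fpbar$, one for each distinct letter $\chi$ of the word attached to $\mu$. Lift its primitive idempotents to orthogonal idempotents $e_\chi\in A_I$ with sum $1$, and put $V_\chi=e_\chi V$.

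For each letter $\psi$, set
\[ U_\psi=A_IV_\psi,\qquad U^\psi=\{v\in V: e_\psi A_Iv=0\}. \]
The first is the smallest $I$-stable subspace such that $\psi$ does not occur in the quotient. The second is the largest $I$-stable subspace in which $\psi$ does not occur. Since $I$ is normal in $G_K$ and $\psi$ extends to $G_K$, both are $G_K$-stable. Their definitions are therefore unchanged if $A_I$ is replaced by $A$.

Let $X$ be the product of the varieties of complete flags $F^\chi_\bullet$ in the spaces $V_\chi$. Interleaving these flags in the order prescribed by the word, we regard each point of $X$ as a complete flag in $V$. Every $\mu$-flag is stable under the $e_\chi$, and so lies in $X$.

Consider two distinct letters. Their subword has at most three runs, so one of them, say $\psi$, forms a single run in it. Call the other $\chi$, and let $t$ be the number of occurrences of $\chi$ before that run. A point of $X$ is stable under a linear map $V_\psi\to V_\chi$ if and only if the image of the map lies in $F^\chi_t$. It is stable under a linear map $V_\chi\to V_\psi$ if and only if the map kills $F^\chi_t$. Hence it is stable under both $e_\chi Ae_\psi$ and $e_\psi Ae_\chi$ if and only if
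\begin{equation}\label{eq:sandwich}
e_\chi U_\psi\subset F^\chi_t\subset e_\chi U^\psi ,
\end{equation}
and the same is true with $A_I$ in place of $A$.

Let $Y\subset X$ be the closed subvariety on which \eqref{eq:sandwich} holds for every pair of letters. It contains the given $\mu$-flag, so it is not empty. The group $B=\prod_\chi(e_\chi Ae_\chi)^\times$ preserves $Y$, because $U_\psi$ and $U^\psi$ are $A$-modules. This group is connected, being open in a vector space, and it is solvable because $A$ is upper triangular.

By Borel's fixed point theorem \cite[Thm.~10.4]{Bor}, $B$ fixes a point of $Y$. The corresponding flag is stable under each $e_\chi Ae_\chi$, since that algebra is spanned by its units. It is also stable under $e_\chi Ae_\psi$ for $\chi\ne\psi$, by the definition of $Y$. So it is an $A$-stable $\mu$-flag.
\end{proof}

\subsection{Induced extensions}\label{subsec:induced}
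Fix powers $\chi,\psi$ of $\omega$ with $\chi\psi^{-1}\notin\{1,\omega,\omega^{-1}\}$, and put $H=H^1(I,\chi\psi^{-1})$. As $\chi\psi^{-1}$ is non-trivial on $I$, restriction embeds each $H^1(G_{K_m},\chi\psi^{-1})$ in $H$, compatibly with the action of $G_K$. Fix also integers $m_1,\dots,m_s\ge2$ which are prime to $p$.

\begin{lemma}\label{lem:classes}
There are classes $x_i\in H^1(G_{K_{m_i}},\chi\psi^{-1})$ such that the classes $gx_i$, for $1\le i\le s$ and $g\in\Gal(K_{m_i}/K)$, are pairwise linearly independent in $H$.
\end{lemma}

\begin{proof}
The eigenspaces of $\Gal(K_{m_i}/K)$ on $H^1(G_{K_{m_i}},\chi\psi^{-1})$ are the groups $H^1(G_K,\chi\psi^{-1}\theta)$, where $\theta$ runs over its characters. All of them are non-zero, by the Euler characteristic formula. The space therefore has dimension at least two, and no non-trivial element of the group acts on it by a scalar.

Choose the $x_i$ in turn. Take $x_i$ outside the eigenspaces of the non-trivial elements of $\Gal(K_{m_i}/K)$, and outside the lines spanned by the conjugates of $x_1,\dots,x_{i-1}$. This excludes finitely many proper subspaces, so it is possible over $\Fpbar$.
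\end{proof}

Let $r_i$ be the extension of $\psi$ by $\chi$ over $K_{m_i}$ with class $x_i$, and set
\[ R=R(m_1,\dots,m_s):=\bigoplus_{i=1}^s\Ind_{G_{K_{m_i}}}^{G_K}r_i . \]
There is an exact sequence $0\to R_\chi\to R\to R_\psi\to0$ of representations of $G_K$, in which $I$ acts on the outer terms by $\chi$ and $\psi$.

\begin{prop}\label{prop:induced}
Suppose that $R$ has a $G_{K_m}$-stable subspace $S$ in whose restriction to $I$ the character $\chi$ occurs at most once and $\psi$ occurs at least once. Then some $m_i$ divides $m$.
\end{prop}

\begin{proof}
Let $\mathcal{B}$ be the disjoint union of the sets $\Gal(K_{m_i}/K)$. Then $R|_I$ is a direct sum of extensions of $\psi$ by $\chi$ indexed by $b\in\mathcal{B}$, and their classes $x_b\in H$ are pairwise linearly independent. Let $(v_b)$ and $(w_b)$ be the corresponding bases of $R_\chi$ and $R_\psi$. The group $G_K$ permutes the lines spanned by the $w_b$ through its action on $\mathcal{B}$.

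The space $S_\chi=S\cap R_\chi$ has dimension at most one, and the image $S_\psi$ of $S$ in $R_\psi$ is non-zero. Take $w=\sum_b\lambda_bw_b\in S_\psi$. The pullback of $R|_I$ along $w$ has class
\[ \sum_b\lambda_b\,x_b\otimes v_b\in H\otimes R_\chi . \]
The subspace $S/S_\chi$ splits this extension modulo $S_\chi$, so the class lies in $H\otimes S_\chi$ and is a tensor of rank at most one. The elements $\lambda_bx_b$ thus span a space of dimension at most one, and at most one $\lambda_b$ is non-zero.

As this holds for every $w\in S_\psi$, the space $S_\psi$ is spanned by a single $w_b$. Then $G_{K_m}$ fixes $b$, which gives the claim.
\end{proof}

\subsection{Crossing weights}\label{subsec:crossing}
We keep $\chi$ and $\psi$ as above. Call a word in these two letters \emph{obstructed} if there is a representation of $G_K$, with pairwise distinct Jordan--H\"older factors, which has a $G_{K_2}$-stable flag of that type but no $G_K$-stable one.

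\begin{lemma}\label{lem:core}
The word $\chi\psi^{b}\chi^{c}\psi$ is obstructed for all $b,c\ge1$, where the exponents denote repetition.
\end{lemma}

\begin{proof}
The Jordan--H\"older factors of $R(2)$ are $\chi$, $\psi$ and their unramified quadratic twists. Let $M$ be the direct sum of $R(2)$, of $b-1$ unramified twists of $\psi$, and of $c-1$ unramified twists of $\chi$, chosen so that all the factors are distinct.

Over $K_2$, the representation $R(2)$ is a sum of two extensions of $\psi$ by $\chi$. We obtain a flag of the required type by taking the first extension, then the additional twists of $\psi$, then those of $\chi$, and then the second extension.

A $G_K$-stable flag of this type would contain a subrepresentation in which $\chi$ occurs once and $\psi$ occurs $b$ times on inertia. Since $\psi$ occurs only $b-1$ times in $M/R(2)$, the intersection of this subrepresentation with $R(2)$ would contradict Proposition~\ref{prop:induced} with $m=1$.
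\end{proof}

\begin{lemma}\label{lem:extend}
An obstructed word remains obstructed if $\chi$ or $\psi$ is added at either end.
\end{lemma}

\begin{proof}
Duality reverses words and inverts their letters, so it is enough to add a letter at the beginning. Let $M$ show that the given word is obstructed. Let $\theta$ be an unramified twist of the new letter which is not a Jordan--H\"older factor of $M$.

Since its factors are distinct, $M$ contains only finitely many $G_K$-stable lines $\ell$. For each of them, Tate duality and our assumption on $\chi\psi^{-1}$ give $\Ext^2_{G_K}(M/\ell,\theta)=0$. The map
\[ \Ext^1_{G_K}(M,\theta)\to\Ext^1_{G_K}(\ell,\theta) \]
is therefore surjective, and its target is non-zero. So we may choose an extension $M'$ of $M$ by $\theta$ which does not split over any $\ell$.

The only $G_K$-stable line in $M'$ is then $\theta$. A $G_K$-stable flag of the longer type in $M'$ would thus induce one of the original type in $M$, which is impossible. On the other hand, the preimage of the given $G_{K_2}$-stable flag in $M$ is a $G_{K_2}$-stable flag of the longer type.
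\end{proof}

\begin{prop}\label{prop:crossing}
If $\mu$ is separated and crossing, there is a representation of $G_K$ with a $G_{K_2}$-stable $\mu$-flag but no $G_K$-stable $\mu$-flag.
\end{prop}

\begin{proof}
Choose two letters whose subword has at least four runs. Call the letter of the first run $\chi$, and the other $\psi$. As $\mu$ is separated, we have $\chi\psi^{-1}\notin\{1,\omega,\omega^{-1}\}$. The subword contains a consecutive string $\chi\psi^b\chi^c\psi$, so it is obstructed by Lemmas~\ref{lem:core} and~\ref{lem:extend}. Let $M$ be a representation showing this.

Let $\rhobar$ be the direct sum of $M$ and the characters $\omega^{-\mu_i}$ different from $\chi$ and $\psi$, taken with their multiplicities. Inserting these characters into the given flag of $M$ produces a $G_{K_2}$-stable $\mu$-flag. A $G_K$-stable $\mu$-flag would meet $M$ in a $G_K$-stable flag whose type is the subword, so there is none.
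\end{proof}

\section{Descent of Serre weights}

We can now prove the theorems of the introduction. We then record a consequence for automorphic forms.

\subsection{The local results}

\begin{cor}\label{cor:dichotomy}
For a separated weight $\mu$, the following conditions are equivalent.
\begin{enumerate}
\item $\mu$ is not crossing.
\item If $\rhobar$ is adapted to $\mu$ and $\cD(\rhobar,\mu)\neq\varnothing$, then $1\in\cD(\rhobar,\mu)$.
\item If $\rhobar$ is adapted to $\mu$ and $2\in\cD(\rhobar,\mu)$, then $1\in\cD(\rhobar,\mu)$.
\end{enumerate}
\end{cor}

\begin{proof}
Corollary~\ref{cor:degrees} turns (2) and (3) into statements about flags. Then (1) implies (2) by Proposition~\ref{prop:noncrossing}, and (3) implies (1) by Proposition~\ref{prop:crossing}. That (2) implies (3) is clear.
\end{proof}

\begin{example}\label{ex:weights}
Write $n=2+c+d$ with $c,d\ge1$, and suppose that $p\ge2n-3$. Put $a=n-2$, and let $\mu$ be the sequence
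\[ 0,\quad a,\quad (p-1),\dots,c(p-1),\quad a+c(p-1),\dots,a+(c+d-1)(p-1). \]
Its successive differences are $a$, $p-1-a$ or $p-1$, so it comes from a Serre weight. Its word is $\chi\psi\chi^c\psi^d$ with $\chi=1$ and $\psi=\omega^{-a}$, so it is crossing.

It is also separated. Indeed $\mu_n-\mu_1=(n-3)p+1$, so the integers $\kappa$ to be considered satisfy $1\le\kappa\le n-3$. The differences $\mu_i-\mu_j$ are congruent modulo $p-1$ to $n-2$, to $p+1-n$ or to $p-1$, and all three lie in $[n-2,p-1]$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{ithm:failure}]
Take $\mu$ as in Example~\ref{ex:weights}, with $c=1$ and $d=n-3$. Put $\sigma=\sigma_K(\mu)$ and apply Corollary~\ref{cor:dichotomy}.
\end{proof}

\begin{thm}\label{thm:all degrees}
Let $m_1,\dots,m_s\ge 2$, put $n=2\sum_im_i$, and suppose that $p\ge2n-3$. Take $\mu$, $\chi$ and $\psi$ as in Example~\ref{ex:weights} with $c=d=n/2-1$, and let $\rhobar=R(m_1,\dots,m_s)$. Then $m\in\cD(\rhobar,\mu)$ if and only if some $m_i$ divides $m$.
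\end{thm}

\begin{proof}
Each $m_i$ is less than $p$, so $\rhobar$ is defined, and it is adapted to $\mu$. By Corollary~\ref{cor:degrees}, we must decide when it has a $G_{K_m}$-stable $\mu$-flag. If it has one, then Proposition~\ref{prop:induced} applies to the two-dimensional step of the flag, and some $m_i$ divides $m$.

Conversely, if $m_i$ divides $m$, then $r_i$ is a $G_{K_m}$-stable subspace of $\rhobar$, with a flag of type $\chi\psi$. The quotient is an extension of $\psi\otimes U'$ by $\chi\otimes U$, where $U$ and $U'$ are unramified of dimension $n/2-1$. Putting Frobenius in triangular form on $U$ and $U'$ completes the flag.
\end{proof}

The smallest case is $s=1$ and $m_1=2$. For any $p\ge5$, let $r$ be an extension of $\omega^{-2}$ by $1$ over $\Q_{p^2}$ whose class is linearly independent from its conjugate. Then $\Ind_{G_{\Q_{p^2}}}^{G_{\Qp}}r$ acquires a lift of weight $(0,2,p-1,p+1)$ over $\Q_{p^m}$ precisely when $m$ is even.

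\subsection{Automorphic representations}
Let $F$ be an imaginary CM field in which $p$ is unramified, and let $F^+$ be its maximal totally real subfield. Assume that each place $v\mid p$ of $F^+$ splits in $F$, and choose a place $\tilde v$ above it. Call $r:G_F\to\GL_n(\Zpbar)$ \emph{automorphic} if it is attached to a regular algebraic, conjugate self-dual, cuspidal automorphic representation $\pi$ of $\GL_n$ over $F$. Call such an $r$ \emph{suitable} if in addition:
\begin{itemize}
\item $\pi$ is unramified above $p$ and at all finite places not split over $F^+$;
\item $r$ is potentially diagonalisable above $p$; and
\item $\rbar|_{G_{F(\zeta_p)}}$ is irreducible.
\end{itemize}

We use the following case of \cite[Thm.~4.4.1]{BLGGT}. Suppose that $p>2(n+1)$ and that $r$ is suitable. For each $v\mid p$, let $\rho_v$ be a potentially diagonalisable crystalline lift of $\rbar|_{G_{F_{\tilde v}}}$ with distinct Hodge--Tate weights at each embedding. Then $\rbar$ has an automorphic lift which is crystalline at each $\tilde v$, with the same Hodge--Tate weights as $\rho_v$.

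\begin{cor}
Suppose that $n\ge 4$ and $p>2(n+1)$, and let $\rhobar$ and $\mu$ be as in the proof of Theorem~\ref{ithm:failure} for $K=\Qp$. Suppose that $p$ splits completely in $F$, and that $r$ is suitable with $\rbar|_{G_{F_{\tilde v}}}\cong\rhobar$ for all $v\mid p$. Then $\rbar$ has no lift which is crystalline of weight $\mu$ at the places $\tilde v$. However, there is a quadratic CM extension $F'/F$, unramified above $p$, such that $\rbar|_{G_{F'}}$ has an automorphic lift which is crystalline of weight $\mu$ at the places above the $\tilde v$.
\end{cor}

\begin{proof}
The first claim holds because $1\notin\cD(\rhobar,\mu)$. For the second, choose a totally real quadratic extension of $F^+$ in which every $v\mid p$ is inert, and which is ramified at an auxiliary place where $F(\zeta_p)$ and $\rbar$ are unramified. Let $F'$ be its composite with $F$. Then $\rbar|_{G_{F'(\zeta_p)}}$ is irreducible, so $r|_{G_{F'}}$ is suitable by cyclic base change \cite{AC}.

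Since $2\in\cD(\rhobar,\mu)$, there are local lifts of weight $\mu$ over $F'$. They are upper triangular by Theorem~\ref{thm:flags}, and hence potentially diagonalisable by \cite[Lem.~1.4.3]{BLGGT}. The result quoted above now applies.
\end{proof}

We refer to \cite[Appendix~A]{EG14} for the construction of automorphic representations with prescribed reduction at the places above $p$.

\end{document}
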